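\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Ga}{\mathrm{Gal}}
\newcommand{\gen}{\mathbf{gen}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bN}{\mathbf{N}}

\begin{document}

\title[Groups with the same maximal tori and good reduction]{Semisimple groups with the same maximal tori, the coroot lattice, and good reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Chernousov, Rapinchuk and Rapinchuk that good reduction passes from a simple algebraic group to every group in its genus, and that the reductions again lie in a single genus. Both assertions come from averaging one cocycle. The argument is the same for all root systems, and it needs neither Steinberg's theorem, nor the cohomology of Weyl groups, nor quadratic forms, nor the Grothendieck--Serre conjecture. It applies to every semisimple group when the residue field is finite or Hilbertian, including groups of type $\textsf{B}$ in residue characteristic $2$.
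\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

Let $k$ be a field with a discrete valuation $v$, and write $k_v$, $\cO_v$ and $k^{(v)}$ for the completion, its ring of integers and the residue field. A semisimple $k$-group $G$ is said to have \emph{good reduction} at $v$ when $G \times_k k_v$ is the generic fiber of a reductive group scheme over $\cO_v$. Up to isomorphism, the closed fiber of such a scheme depends only on $G$ (see \S 2.3). It is the \emph{reduction} $\underline{G}^{(v)}$.

The \emph{genus} $\gen_k(G)$ consists of the isomorphism classes of those inner $k$-forms of $G$ whose maximal $k$-tori are, up to $k$-isomorphism, the same as those of $G$. In \cite{CRR}, Chernousov, A.~Rapinchuk and I.~Rapinchuk showed that good reduction is shared by all members of a genus. This reduces the finiteness of the genus over finitely generated fields to a finiteness conjecture for forms with good reduction. The purpose of this note is to give a simpler proof of their theorem, in the following form.

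\begin{thm}\label{T:Main}
Let $G$ be a semisimple group over a field $k$, and let $v$ be a discrete valuation of $k$ whose residue field is finite or Hilbertian. Suppose that $G$ has good reduction at $v$, and let $G' \in \gen_k(G)$. Then $G'$ has good reduction at $v$, and $\underline{G}'^{(v)} \in \gen_{k^{(v)}}(\underline{G}^{(v)})$.
\end{thm}

Every infinite finitely generated field is Hilbertian \cite[Theorem 13.4.2]{FJ}. So Theorem \ref{T:Main} contains \cite[Theorem 1.1]{CRR}, where $G$ is absolutely almost simple, $k^{(v)}$ is finitely generated, and $\mathrm{char}\, k^{(v)} \neq 2$ in type $\textsf{B}$.

The proof in \cite{CRR} compares $G'$ with its quasi-split inner form. Steinberg's theorem moves the twisting cocycle into a generic maximal torus. This torus is made integral by means of the Grothendieck--Serre conjecture for discrete valuation rings \cite[\S 5]{CRR}, and the cocycle is then made integral by Klyachko's vanishing theorem for the cohomology of weight lattices \cite[\S 4, Appendix 1]{CRR}. The vanishing fails for groups of types $\textsf{A}_1$ and $\textsf{B}$, which require a second proof using quaternion algebras and residues of quadratic forms. Recently, I.~Rapinchuk \cite[Theorem 9.2]{IR} extended the first assertion of the theorem to Hilbertian residue fields of characteristic zero. His argument builds on the criteria of \cite{CRR} and keeps the division into types.

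Here one criterion covers all types. If $T$ is a torus defined over a field $F$, we write $F_T$ for its minimal splitting field over $F$.

\begin{thm}\label{T:Crit}
Let $K$ be a complete discretely valued field, and let $H$ be a semisimple $K$-group with Weyl group $W$ that splits over a finite unramified extension $F/K$. If $H$ has a maximal $K$-torus $T$ such that $K_T/K$ is unramified and $[F_T : F] \geq |W|$, then $H$ has good reduction.
\end{thm}

The idea is as follows. Any unramified maximal torus of $H$ yields, by averaging, a rational cocharacter $x$, and $H$ has good reduction as soon as $\alpha(x) \in \Z$ for all simple roots $\alpha$. The key observation is that over a field that splits $H$, the Galois group moves $x$ only by elements of the \emph{coroot} lattice. The reflection $s_{\alpha}$ moves $x$ by $\alpha(x)\alpha^{\vee}$, and the simple coroots form a basis of that lattice, so $\alpha(x) \in \Z$. For an arbitrary unramified maximal torus, $x$ becomes integral after a totally ramified extension. This does not change the residue field, and the assertion about the reductions follows.

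Several ingredients are taken from \cite{CRR}, although none of its results is assumed. These are the use of generic unramified tori, the passage to the completion, and the treatment of finite residue fields. The device of separating the powers of a uniformizer from a cocycle and removing them by a radical extension appears, for groups already known to have good reduction, in \cite[Lemma 5.3]{CRR}. A torus that is generic over the splitting field of another one is used for types $\textsf{A}_1$ and $\textsf{B}$ in \cite[Theorem 6.6]{CRR}. Evaluating a cocycle on simple reflections is also the first step of Klyachko's computation. Finally, $x$ is the familiar Galois-fixed point in the apartment of an unramified torus (cf.\ \cite{DeB}), but we make no use of buildings.

Sections \ref{S:GR} and \ref{S:Tori} recall standard material, and the proof occupies \S\S \ref{S:Unram}--\ref{S:Proof}. The fact that the reduction is well defined is usually derived from the Grothendieck--Serre conjecture. The Appendix proves it directly.

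\vskip2mm

\noindent {\bf Notations and conventions.} Semisimple groups are connected. Throughout, $K$ is a complete discretely valued field with valuation ring $\cO$, uniformizer $\pi$ and residue field $\kappa$. The valuation ring of a finite extension $L/K$ is $\cO_L$. Unramified extensions have separable residue extensions, and we identify the Galois group of an unramified Galois extension with that of its residue extension. A $K$-torus $T$ is \emph{unramified} if $K_T/K$ is. A \emph{model} of a semisimple $K$-group $H$ is a reductive $\cO$-group scheme with generic fiber isomorphic to $H$, and its closed fiber is denoted $\underline{H}$. Hilbertian fields are understood as in \cite[Ch.~12]{FJ} and may be imperfect.

\section{Split groups and their integral forms}\label{S:GR}

\noindent {\bf 2.1. Split groups.} Let $\bG$ be a split semisimple group scheme over $\Z$, with split maximal torus $\bT$, simple roots $\Pi$ and Weyl group $W$. Let $(\widetilde{\bG}, \widetilde{\bT})$ and $(\overline{\bG}, \overline{\bT})$ be the corresponding simply connected and adjoint pairs. The space $V = X_*(\bT) \otimes \Q$ contains the coroot and coweight lattices
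$$
Q = X_*(\widetilde{\bT}) = \bigoplus_{\alpha \in \Pi} \Z\alpha^{\vee} \ \subset \ P = X_*(\overline{\bT}) = \{ x \in V \mid \alpha(x) \in \Z \ \text{for all} \ \alpha \in \Pi \}.
$$
The automorphism scheme of $\bG$ is $\bA = \overline{\bG} \rtimes \Sigma$, where $\Sigma$ is a finite constant group that preserves $\bT$ \cite[Exp.~XXIV, 1.3]{SGA3}. Let $\bN \subset \bA$ be the stabilizer of $\bT$.

Suppose that $L/K$ is finite and unramified, so that $L^{\times} = \pi^{\Z} \times \cO_L^{\times}$. The elements of $W$ have representatives over $\Z$, so $\bN(L) = \overline{\bT}(L)\bN(\Z)$. Moreover, $\overline{\bT}$ is closed in $\bN$ and $\overline{\bT}(L) = P \otimes L^{\times}$. Hence every $h \in \bN(L)$ factors uniquely as
\begin{equation}\label{E:factor}
h = \lambda(\pi)\, n \quad \text{with} \quad \lambda \in P, \ \ n \in \bN(\cO_L).
\end{equation}
The normalizer of $\widetilde{\bT}$ in $\widetilde{\bG}(L)$ factors in the same way, with $Q$ in place of $P$. By uniqueness,
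\begin{equation}\label{E:sc}
\text{if $h$ comes from this normalizer, then $\lambda \in Q$.}
\end{equation}

\vskip1mm

\noindent {\bf 2.2. Forms over $\cO$.} We will use three standard facts.

\vskip1mm

(a) Every $\cO$-torus splits over $\cO_L$ for some finite unramified Galois extension $L/K$ \cite[Exp.~X, \S 4]{SGA3}, so its two fibers have the same character module. For an unramified $K$-torus $T$, we let $\underline{T}$ be the $\kappa$-torus with the same character module as $T$. It is the closed fiber of any $\cO$-torus whose generic fiber is isomorphic to $T$.

\vskip1mm

(b) The schemes of maximal tori and of Borel subgroups of a semisimple $\cO$-group scheme are smooth \cite[Exp.~XXII, 5.8.3]{SGA3}. By Hensel's Lemma, maximal tori and Borel subgroups of the closed fiber lift to $\cO$.

\vskip1mm

(c) Let $L/K$ be a finite unramified Galois extension. By Galois descent along $\cO_L/\cO$, a cocycle $\Ga(L/K) \to \bA(\cO_L)$ twists $\bG$ into a semisimple $\cO$-group scheme. If its values lie in $\bN(\cO_L)$, then it twists $\bT$ into a maximal torus of this scheme. By (a), (b) and the classification of split groups \cite[Exp.~XXV, 1.1]{SGA3}, every semisimple $\cO$-group scheme is such a twist for suitable $\bG$ and $L$.

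\begin{lemma}\label{L:inner}
If the generic fibers of two semisimple $\cO$-group schemes are inner forms of each other, then so are their closed fibers.
\end{lemma}

\begin{proof}
Write both schemes as in (c), with the same $\bG$ and $L$. Projecting the cocycles to $\Sigma$ gives two homomorphisms $\Ga(L/K) \to \Sigma$. Over $K$ and over $\kappa$ alike, the two twists are inner forms of each other exactly when these homomorphisms are conjugate in $\Sigma$.
\end{proof}

\noindent {\bf 2.3. Uniqueness of the reduction.} The statement of Theorem \ref{T:Main} presupposes the following fact.

\begin{prop}\label{P:unique}
Any two models of a semisimple $K$-group have isomorphic closed fibers.
\end{prop}

This is due to Nisnevich \cite[Theorem 5.1]{Nis} and, for arbitrary residue fields, to Guo \cite[\S 6]{Guo}. A short proof is given in the Appendix. The proposition is not needed for Theorem \ref{T:Crit} or for the first assertion of Theorem \ref{T:Main}.

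\section{Approximation of tori and generic tori}\label{S:Tori}

For a semisimple group $G$ over any field, the variety $\mathcal{X}$ of maximal tori of $G$ is smooth and rational over that field \cite[Exp.~XIV, 6.1]{SGA3}. We recall two well-known consequences (cf.\ \cite[Ch.~7]{PR} and \cite[4.2]{Vos}), together with their proofs.

\begin{lemma}\label{L:approx}
Let $G$ be a semisimple group over a field $k$ with a discrete valuation $v$. Then every maximal $k_v$-torus of $G$ is $G(k_v)$-conjugate to one defined over $k$.
\end{lemma}

\begin{proof}
Since $\mathcal{X}$ is smooth and rational, $\mathcal{X}(k)$ is dense in $\mathcal{X}(k_v)$. The orbit maps $g \mapsto gTg^{-1}$ are smooth, so the $G(k_v)$-orbits in $\mathcal{X}(k_v)$ are open. Thus every orbit meets $\mathcal{X}(k)$.
\end{proof}

\begin{lemma}\label{L:generic}
Let $G$ be a semisimple group with Weyl group $W$ over a Hilbertian field $\kappa$, and let $\ell/\kappa$ be a finite separable extension. Then $G$ has a maximal $\kappa$-torus $S$ with $[\ell_S : \ell] \geq |W|$.
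\end{lemma}

\begin{proof}
The pairs consisting of a maximal torus and a Borel subgroup containing it form a finite \'etale covering of $\mathcal{X}$ of degree $|W|$. This covering is a homogeneous space of $G$, hence is geometrically irreducible. Every separable Hilbert subset of $\ell^d$ contains one of $\kappa^d$ \cite[Corollary 12.2.3]{FJ}. As $\mathcal{X}$ is rational, there is therefore a point $S \in \mathcal{X}(\kappa)$ whose fiber is irreducible over $\ell$. This means that $\Ga(\ell_S/\ell)$ acts transitively on the $|W|$ Borel subgroups containing $S$.
\end{proof}

\section{Unramified maximal tori: proof of Theorem \ref{T:Crit}}\label{S:Unram}

In this section, the residue field $\kappa$ is arbitrary, $H$ is a semisimple $K$-group, and $\bG$ is the split group with the same root datum.

\vskip2mm

\noindent {\bf 4.1. The basic construction.} Let $T$ be a maximal $K$-torus of $H$ that splits over a finite unramified Galois extension $L/K$, and set $\Gamma = \Ga(L/K)$. Choose any $L$-isomorphism $f \colon \bG_L \to H_L$ that takes $\bT$ to $T$. Then $(H, T)$ is the twist of $(\bG, \bT)$ by the cocycle $\xi_{\sigma} = f^{-1} \circ \sigma(f) \in \bN(L)$. Factor it as in (\ref{E:factor}):
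$$
\xi_{\sigma} = \lambda_{\sigma}(\pi)\, n_{\sigma}, \qquad \lambda_{\sigma} \in P, \ \ n_{\sigma} \in \bN(\cO_L).
$$
The automorphisms $\xi_{\sigma}$ and $n_{\sigma}$ agree on $\bT$. Let $w_{\sigma}$ be the map they induce on $V$. If we identify $V$ with $X_*(T) \otimes \Q$ by means of $f$, then $\sigma \mapsto w_{\sigma}$ is the Galois action on cocharacters. Since $\Gamma$ fixes $\pi$, we have
$$
\xi_{\sigma\tau} = \xi_{\sigma}\, \sigma(\xi_{\tau}) = (\lambda_{\sigma} + w_{\sigma}\lambda_{\tau})(\pi) \cdot n_{\sigma}\, \sigma(n_{\tau}),
$$
and the uniqueness in (\ref{E:factor}) gives
$$
n_{\sigma\tau} = n_{\sigma}\, \sigma(n_{\tau}) \qquad \text{and} \qquad \lambda_{\sigma\tau} = \lambda_{\sigma} + w_{\sigma}\lambda_{\tau}.
$$
By the first relation and 2.2(c), we can twist $(\bG, \bT)$ by $(n_{\sigma})$. The result is a semisimple $\cO$-group scheme $\mathscr{H}$ with a maximal torus $\mathscr{T}$ whose generic fiber is isomorphic to $T$. Averaging the second relation over $\tau$, we obtain
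\begin{equation}\label{E:x}
\lambda_{\sigma} = x - w_{\sigma}x \ \ \text{for all} \ \sigma \in \Gamma, \quad \text{where} \quad x = \frac{1}{|\Gamma|} \sum_{\tau \in \Gamma} \lambda_{\tau} \in V.
\end{equation}

\begin{lemma}\label{L:key}
Let $m \geq 1$ be an integer with $mx \in P$, and let $K' = K(\varpi)$, where $\varpi^m = \pi$. Then $H \times_K K' \simeq \mathscr{H} \times_{\cO} K'$. In particular, if $x \in P$, then $\mathscr{H}$ is a model of $H$.
\end{lemma}

\begin{proof}
The polynomial $X^m - \pi$ is Eisenstein over $L$, so $LK'/K'$ is Galois with group $\Gamma$, whether or not $K'/K$ is separable. Set $t = (mx)(\varpi) \in \overline{\bT}(K')$. Then $\sigma(t) = t$, and (\ref{E:x}) gives
$$
t\, n_{\sigma}\, \sigma(t)^{-1} = (mx - w_{\sigma}(mx))(\varpi)\, n_{\sigma} = \lambda_{\sigma}(\pi)\, n_{\sigma} = \xi_{\sigma}.
$$
So the two cocycles are cohomologous over $K'$.
\end{proof}

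\noindent {\bf 4.2. Proof of Theorem \ref{T:Crit}.} We apply 4.1 with $L$ containing $F$ and with a particular choice of $f$. Since $H$ splits over $F$, there is an $F$-isomorphism $f_0 \colon \bG_F \to H_F$. The preimage of $f_0^{-1}(T)$ in $\widetilde{\bG}_L$ is a split maximal torus, so it equals $g\widetilde{\bT}g^{-1}$ for some $g \in \widetilde{\bG}(L)$ \cite[22.6 and 20.9]{Borel}. Take $f = f_0 \circ \mathrm{Int}\, g$. For $\sigma \in \Ga(L/F)$, we then have
$$
\xi_{\sigma} = \mathrm{Int}\,(g^{-1}\sigma(g)),
$$
and $g^{-1}\sigma(g)$ normalizes $\widetilde{\bT}$ because $\xi_{\sigma}$ preserves $\bT$. Hence $w_{\sigma} \in W$, and $\lambda_{\sigma} \in Q$ by (\ref{E:sc}).

The image of $\Ga(L/F)$ under $\sigma \mapsto w_{\sigma}$ has order $[F_T : F] \geq |W|$, so it is all of $W$. Given $\alpha \in \Pi$, choose $\sigma \in \Ga(L/F)$ such that $w_{\sigma}$ is the reflection $s_{\alpha}$. By (\ref{E:x}),
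$$
\alpha(x)\, \alpha^{\vee} = x - s_{\alpha}x = \lambda_{\sigma} \in Q = \bigoplus_{\beta \in \Pi} \Z\beta^{\vee},
$$
so $\alpha(x) \in \Z$. Thus $x \in P$, and $H$ has good reduction by Lemma \ref{L:key}. \hfill $\Box$

\vskip2mm

\noindent {\bf 4.3. Maximal tori of the reduction.} The same construction gives the following variant of \cite[Theorem 5.1]{CRR}.

\begin{prop}\label{P:tori}
Suppose that $H$ has good reduction. Up to isomorphism, the maximal $\kappa$-tori of $\underline{H}$ are precisely the tori $\underline{T}$, where $T$ is an unramified maximal $K$-torus of $H$.
\end{prop}

\begin{proof}
Let $\mathscr{H}_1$ be a model of $H$. Every maximal torus of $\underline{H}$ lifts to $\mathscr{H}_1$ by 2.2(b), and so has the stated form by 2.2(a).

Conversely, given $T$, construct $(\mathscr{H}, \mathscr{T})$ as in 4.1 and apply Lemma \ref{L:key} with $m = |\Gamma|$. After base change to $\cO_{K'}$, both $\mathscr{H}$ and $\mathscr{H}_1$ are models of $H \times_K K'$. The residue field of $K'$ is still $\kappa$, so Proposition \ref{P:unique}, applied over $K'$, shows that the closed fiber of $\mathscr{H}$ is $\kappa$-isomorphic to $\underline{H}$. It contains the closed fiber $\underline{T}$ of $\mathscr{T}$ as a maximal torus.
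\end{proof}

\section{Proof of Theorem \ref{T:Main}}\label{S:Proof}

Set $K = k_v$ and $\kappa = k^{(v)}$. By Lemma \ref{L:approx}, applied to both groups, $G$ and $G'$ still have the same maximal tori over $K$. They also remain inner forms of each other, so we may assume that $k = K$.

Suppose first that $\kappa$ is Hilbertian. Lifting any maximal torus of $\underline{G}$, we find an unramified maximal torus in $G$. So $G'$ has one too, and hence $G'$ splits over a finite unramified extension $F/K$. Let $\ell$ be the residue field of $F$, and let $W$ be the common Weyl group of $G$, $\underline{G}$ and $G'$. Lemma \ref{L:generic} provides a maximal $\kappa$-torus $S$ of $\underline{G}$ with $[\ell_S : \ell] \geq |W|$. Lifting $S$, we obtain an unramified maximal torus $T$ of $G$ with $\underline{T} \simeq S$, so that
$$
[F_T : F] = [\ell_S : \ell] \geq |W|.
$$
The group $G'$ has a maximal torus isomorphic to $T$, and therefore has good reduction by Theorem \ref{T:Crit}.

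Suppose next that $\kappa$ is finite. Here we follow \cite[Corollary 6.4]{CRR}. By Lang's theorem \cite[16.6]{Borel} and 2.2(b), $G$ is quasi-split. Recall from \cite[\S 2]{Tits} that the $K$-rank of a semisimple group is the number of distinguished Galois orbits in its Dynkin diagram, and that the group is quasi-split exactly when all orbits are distinguished. The groups $G$ and $G'$ have the same orbits because they are inner forms of each other, and the same $K$-rank because they have the same maximal tori. So $G'$ is quasi-split. A quasi-split inner form is unique up to isomorphism, so $G' \simeq G$ has good reduction.

In both cases, $G$ and $G'$ have the same unramified maximal tori, so $\underline{G}$ and $\underline{G}'$ have the same maximal tori by Proposition \ref{P:tori}. They are inner forms of each other by Lemma \ref{L:inner}. Thus $\underline{G}' \in \gen_{\kappa}(\underline{G})$. \hfill $\Box$

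\vskip2mm

We end with two comments on Theorem \ref{T:Crit} that are not needed for the proof.

\begin{example}
It is essential that the degree in Theorem \ref{T:Crit} is taken over a field that splits $H$. Let $L/K$ be an unramified quadratic extension with nontrivial automorphism $\sigma$, let $D$ be the ramified quaternion algebra $(L/K, \pi)$, and let $T$ be the norm one torus of $L$ in $H = \mathrm{SL}_{1,D}$. Then $[K_T : K] = |W|$, but $H$ does not have good reduction. Here one can take for $\xi_{\sigma}$ the class of $\left(\begin{smallmatrix} 0 & \pi \\ 1 & 0 \end{smallmatrix}\right)$ in $\mathrm{PGL}_2(L)$, so that $\lambda_{\sigma} = \alpha^{\vee}/2 \notin Q$ and $\alpha(x) = 1/2$.
\end{example}

\begin{remark}
Both sufficient conditions for good reduction in \cite{CRR} follow from \S\ref{S:Unram}. In \cite[Theorem 6.6(1)]{CRR}, one is given generic unramified tori $T_1$ and $T_2$ with $K_{T_1} \cap K_{T_2} = K$, and Theorem \ref{T:Crit} applies with $F = K_{T_1}$ and $T = T_2$. In \cite[Theorem 6.2]{CRR}, the type is neither $\textsf{A}_1$ nor $\textsf{B}$, and one is given a single generic unramified torus. Each $s_{\alpha}$ then occurs among the $w_{\sigma}$, so (\ref{E:x}) gives $\alpha(x)\alpha^{\vee} \in P$. For these types, some root takes the value $1$ on $\alpha^{\vee}$, and again $\alpha(x) \in \Z$.
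\end{remark}

\section*{Appendix. On a result of Nisnevich and Guo}

We derive Proposition \ref{P:unique} from the Cartan decomposition for split groups: if $L$ is a complete discretely valued field with uniformizer $\pi$, then
$$
\overline{\bG}(L) = \bigcup_{\lambda \in P} \overline{\bG}(\cO_L)\, \lambda(\pi)\, \overline{\bG}(\cO_L).
$$
This goes back to Iwahori and Matsumoto \cite[Corollary 2.17]{IM}. For a proof without buildings that is valid for any residue field, see \cite[Theorem 1.3 and Remark 3.5]{AHH}. Below we degenerate two cocycles to a common limit along opposite one-parameter subgroups. This is a matrix version of the S-completeness used in \cite{AHH}.

\vskip2mm

\noindent {\it Proof of Proposition \ref{P:unique}.} By 2.2(c), the two models are twists of one group $\bG$ by cocycles $a, b \colon \Ga(L/K) \to \bA(\cO_L)$, where $L/K$ is a finite unramified Galois extension with residue field $\ell$. We must show that the reductions $\underline{a}$ and $\underline{b}$ are cohomologous in $\bA(\ell)$.

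The generic fibers are isomorphic, so $b_{\sigma} = g^{-1} a_{\sigma}\, \sigma(g)$ for some $g \in \bA(L)$. Since $\bA(L) = \overline{\bG}(L)\Sigma$, we have $g \in \bA(\cO_L)\, \lambda(\pi)\, \bA(\cO_L)$ for some $\lambda \in P$. Replacing $a$ and $b$ by cocycles cohomologous to them in $\bA(\cO_L)$, we may assume that
$$
b_{\sigma} = \lambda(\pi)^{-1} a_{\sigma}\, \lambda(\pi).
$$
Embed $\bA$ as a closed subgroup scheme of $\mathrm{GL}_N$ over $\Z$, in a basis for which $\lambda(t) = \mathrm{diag}(t^{d_1}, \ldots, t^{d_N})$. Then $(b_{\sigma})_{ij} = \pi^{d_j - d_i}(a_{\sigma})_{ij}$, and both entries are integral. Hence $(\underline{a}_{\sigma})_{ij} = 0$ when $d_i > d_j$, and $(\underline{b}_{\sigma})_{ij} = 0$ when $d_i < d_j$, while the two entries agree when $d_i = d_j$. In other words, the limits
$$
\lim_{t \to 0} \lambda(t)^{-1}\, \underline{a}_{\sigma}\, \lambda(t) \qquad \text{and} \qquad \lim_{t \to 0} \lambda(t)\, \underline{b}_{\sigma}\, \lambda(t)^{-1}
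$$
exist and equal the same block diagonal matrix $c_{\sigma}$. It lies in $\bA(\ell)$ since $\bA$ is closed, and it commutes with $\lambda$. Taking limits respects products and the Galois action, so $c$ is a cocycle.

Let $U \subset \overline{\bG}_{\kappa}$ be the subgroup of elements $u$ with $\lim_{t \to 0} \lambda(t) u \lambda(t)^{-1} = 1$. The elements $u_{\sigma} = \underline{b}_{\sigma} c_{\sigma}^{-1}$ satisfy this condition. In particular, they lie in the identity component $\overline{\bG}$ of $\bA$, and they form a cocycle with values in the twist ${}_cU$. As $c$ commutes with $\lambda$, the cocharacter $\lambda$ of ${}_c\overline{\bG}$ is defined over $\kappa$. So ${}_cU$ is the unipotent radical of a parabolic $\kappa$-subgroup, and it is a $\kappa$-split unipotent group \cite[Proposition 2.1.10]{CGP}. By the additive form of Hilbert's Theorem 90, $H^1(\ell/\kappa, {}_cU)$ is trivial. Thus there is $y \in U(\ell)$ with $u_{\sigma} = y^{-1} c_{\sigma}\, \sigma(y)\, c_{\sigma}^{-1}$, that is, $\underline{b}_{\sigma} = y^{-1} c_{\sigma}\, \sigma(y)$. The same argument with $-\lambda$ shows that $\underline{a}$ is also cohomologous to $c$. \hfill $\Box$

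\end{document}
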